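\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Asl}{\mathrm{Asl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\emph{Step #1.}}\ }

\title{A short proof of aging in a Gaussian free field potential}
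\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the random walk on a two-dimensional torus whose mean holding times are exponentials of a discrete Gaussian free field. Cortines, Louidor, Ma and Svejda proved that at low temperature, shortly before equilibrium, this walk ages according to the generalized arcsine law. We give a short proof of their theorem, valid on a larger range of times. We stop the walk at an exponential time and examine only the trap in which it is found. A Cameron--Martin shift gives the law of the time spent in that trap. The FKG inequality and a one-dimensional density bound show that the trap has bounded size. No ballot estimates, trap counts or convergence to a subordinator are needed, and the only input from extreme value theory is the Bramson--Zeitouni theorem on the maximum.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
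\tableofcontents

\section{Introduction}

\subsection{Model and statement of aging}
Let $\sV_N:=(-N,N)^2\cap\bbZ^2$, and let $G(x,y)$ be the expected number of visits to $y$ by a simple random walk started at $x$ and killed on leaving $\sV_N$. The discrete Gaussian free field (DGFF) is the centered Gaussian vector $h=(h_x: x\in\sV_N)$ with covariance $G$. Write $\sT_N$ for $\sV_N$ with periodic boundary conditions and fix $\beta>0$. Given $h$, the process $X$ holds at $x\in\sT_N$ for an exponential time of mean $\rme^{\beta h_x}$ and then moves to a uniformly chosen neighbor. It starts from a deterministic vertex $o$, for instance the origin. The probability $\P$ averages over both the field and the walk.

Put
\[
g:=\frac2\pi\,,\qquad \alpha:=\sqrt{2\pi}\,,\qquad m_N:=2\sqrt g\log N-\tfrac34\sqrt g\log\log N\,,
\]
so that $\alpha g=2\sqrt g$ and $\alpha^2g=4$. For $\lambda\in(0,1)$, the generalized arcsine law is the $\mathrm{Beta}(\lambda,1-\lambda)$ distribution. Its distribution function is
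\[
\Asl_\lambda(v):=\frac{\sin(\lambda\pi)}{\pi}\int_0^v u^{\lambda-1}(1-u)^{-\lambda}\dif u\,,\qquad v\in[0,1]\,.
\]

\begin{thm}[Aging]\label{t:main}
Let $\beta>\alpha$, $\theta\ge0$ and $\varepsilon_N\to0$. Then
\begin{equation}\label{e:main}
\lim_{R\to\infty}\limsup_{N\to\infty}\,\sup_{t_N}\,\Big|\P\big(\|X_{t_N(1+\theta)}-X_{t_N}\|<R\big)-\Asl_{\alpha/\beta}\big(\tfrac1{1+\theta}\big)\Big|=0\,,
\end{equation}
where the supremum is over all $t_N$ such that
\begin{equation}\label{e:range}
\rme^{-\sqrt{\log N}}\le\frac{t_N}{\rme^{\beta m_N}\log N}\le\varepsilon_N\,.
\end{equation}
The distance in~\eqref{e:main} may be measured in any norm, in the plane or on the torus.
\end{thm}

Since $\rme^{\beta m_N}=N^{2\sqrt g\beta}(\log N)^{-3\beta/(2\alpha)}$, the main result of Cortines, Louidor, Ma and Svejda \cite[Theorem~1.1]{CLMS} is the case where the ratio in~\eqref{e:range} lies between $(\log N)^{-(2-\epsilon)\beta/(2\alpha)}$ and $(\log N)^{-\epsilon\beta/(2\alpha)}$, for a fixed $\epsilon>0$. The purpose of this paper is to give a simpler proof. The larger range requires no extra work.

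\subsection{The trap seen by the walk}\label{s:trap}
From now on we fix $\beta>\alpha$ and a sequence $t_N$ obeying~\eqref{e:range}, where $N$ may run along any subsequence. We measure time in units of $t_N$, so that $X_t$ stands for what was called $X_{t\,t_N}$ above. Set
\[
n:=\log N\,,\qquad \lambda:=\alpha/\beta\,,\qquad v_N:=\beta^{-1}\log t_N\,,\qquad \tau_x:=\rme^{\beta(h_x-v_N)}\,.
\]
Then $\tau_x$ is the mean holding time at $x$, and~\eqref{e:range} gives
\begin{equation}\label{e:vN}
v_N=\alpha gn+O(\sqrt n)\qquad\text{and}\qquad n\,\rme^{\beta(m_N-v_N)}\to\infty\,.
\end{equation}

Let $Y$ be a rate-one simple random walk on $\sT_N$, started at $o$ and independent of $h$. We realize $X$ as the time change
\[
X_t=Y_{A^{-1}(t)}\,,\qquad A(s):=\int_0^s\tau_{Y_r}\dif r\,.
\]
Let $T$ be an independent exponential variable of mean one, and define
\[
\sigma:=A^{-1}(T)\,,\qquad Z:=X_T=Y_\sigma\,.
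\]
Given $h$, the path $(Y_r:r<\sigma)$ is a simple random walk killed at rate $\tau_x$ when at $x$, and $Z$ is the vertex where it is killed. For every measurable $F\ge0$,
\begin{equation}\label{e:density}
\E F(h,Y,\sigma)=\int_0^\infty\E\big[F(h,Y,s)\,\tau_{Y_s}\rme^{-A(s)}\big]\dif s\,.
\end{equation}
On the right-hand side $s$ is deterministic and $Y$ is independent of $h$. This allows us to freeze the path and compute with the field.

We need three facts about the stopped walk. The first says that it stops well before the time needed to hit a given distant vertex.

\begin{thm}[Number of steps]\label{t:steps}
As $N\to\infty$, we have $\sigma/(N^2n)\to0$ in probability.
\end{thm}

The second gives rough information about $Z$.

\begin{thm}[Position and depth]\label{t:depth}
There is a constant $C_0$ such that, with probability tending to one,
\begin{equation}\label{e:good}
\dist(Z,\bbZ^2\setminus\sV_N)\ge N\rme^{-C_0\sqrt n}\qquad\text{and}\qquad h_Z\ge v_N-C_0\sqrt n\,.
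\end{equation}
Moreover, $\P(h_Z\ge v_N+a)\le2\rme^{-a}$ for all large $N$ and all $a\ge0$.
\end{thm}

A vertex satisfying the first inequality in~\eqref{e:good} is said to be in the \emph{bulk}. The third fact is the main one: the walk spends almost no time at intermediate distances from $Z$. Here and below, $d$ is the $\ell^\infty$ distance on $\sT_N$, and $|\cdot|$ applied to a set of times is Lebesgue measure.

\begin{thm}[Localization]\label{t:loc}
Let $\epsilon\in(0,1)$ and $R_N\to\infty$. Then, in probability,
\[
J_\epsilon:=\big|\{t\in[0,T]:\ R_N<d(X_t,Z)\le N^{1-\epsilon}\}\big|\longrightarrow0\,.
\]
\end{thm}

\subsection{Interpretation and context}
Glassy dynamics in logarithmically correlated potentials was predicted by Carpentier and Le Doussal~\cite{CLD}. For the present model, the equilibrium time scale $\rme^{\beta m_N}\log N$ was treated by Cortines, Gold and Louidor~\cite{CGL}, and aging was established in~\cite{CLMS}. That is the only earlier proof we know of. It follows the scheme of Ben Arous, \v Cern\'y and Mountford~\cite{BCM,BC}: one describes all the traps, shows that the walk samples them independently, and deduces that the clock converges to a stable subordinator. For the DGFF this calls for sharp information on local maxima at depth of order $\log\log N$ below $m_N$. In~\cite{CLMS} it is obtained from two-barrier ballot estimates, second moment bounds and the cluster law of Biskup and Louidor~\cite{BL}. We use none of the results of~\cite{CLMS}. We also do not recover its description of the landscape or its limit theorem for the clock.

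Several of our steps have precedents. Arguin and Zindy~\cite{AZ}, adapting a method of Bovier and Kurkova~\cite{BK}, computed the overlap distribution of the Gibbs measure of the DGFF by Gaussian integration by parts. Proposition~\ref{p:gamma} is a dynamical relative of that computation. It uses a finite shift at a sampled point, as is customary for Gaussian multiplicative chaos~\cite{RV}. Reading the arcsine law off two independent Gamma variables at an exponential time is classical for stable subordinators; see~\cite[Chapter~III]{Ber} for that theory.

Overlaps do not distinguish bounded distances from distances $N^{o(1)}$, which is why Theorem~\ref{t:loc} is needed. Its static analogue, for vertices of height $m_N-O(1)$, is due to Ding and Zeitouni~\cite[Theorem~1.1]{DZ}. Our proof is different. It borrows from~\cite{BL} the use of FKG for the pinned field and the random walk of concentric averages, and it uses the logarithmic cutoff familiar from Mermin--Wagner arguments~\cite{MS}. Finally, discarding shallow sites by a first moment bound and excluding returns to a trap are standard~\cite{BCM,BC,CLMS}, and Proposition~\ref{p:fixed} is a variant of an idea in the proof of~\cite[Proposition~2.2]{CLMS}, where time spent at an earlier trap smooths the observation time.

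\subsection{Heuristics}
Suppose that the stopped walk has spent time $S$ in its final trap. Keep the path of $Y$ fixed and raise the field on that trap by $a$, which multiplies $S$ by $b=\rme^{\beta a}$. The trap has height about $\alpha gn$ and the variance of the field is about $gn$, so the Gaussian density changes by the factor $\rme^{-\alpha a}=b^{-\lambda}$. The weight in~\eqref{e:density} changes by the factor $b\,\rme^{-(b-1)S}$. Total probability is conserved, so $\E\rme^{-(b-1)S}\approx b^{\lambda-1}$. Thus $S$ is approximately $\mathrm{Gamma}(1-\lambda)$, and this is the origin of the arcsine law.

For localization, consider the annulus of radii $\rme^k$ and $\rme^{2k}$ around $Z$. Even with $h_Z$ fixed, the field on this annulus can move up or down rigidly by an amount of order $\sqrt k$. If it is too high, the walk would have been killed earlier. If it is too low, the walk spends no time there. Only a window of width $O(1)$ contributes, so the expected time spent in the annulus is $O(1/\sqrt k)$. This bound is summable over dyadic $k$.

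\subsection{Open questions}
The range~\eqref{e:range} includes some of the shorter times asked about in~\cite[Section~1.5]{CLMS}, but not those which are shorter than equilibrium by a power of $N$. The other dynamics proposed there, whose jump rates depend on both endpoints of an edge, are also not covered, because their jump chain is not independent of the field.

\subsection{Paper outline and general notation}
Section~\ref{s:aging} derives Theorem~\ref{t:main} from Theorems~\ref{t:steps}--\ref{t:loc}. These are proved in Section~\ref{s:proofs}, up to one estimate for the field which is proved in Section~\ref{s:local}. The appendix records standard Green function estimates.

We write $\P^h$ for the law given $h$, with a subscript when the walk starts at a vertex other than $o$. The hitting time of $x$ by $Y$ is $H_x$, and $\sB_r(x):=\{y:d(x,y)\le r\}$. Set
\[
\psi_x(y):=\frac{G(x,y)}{G(x,x)}\in[0,1]\,,\qquad \Gamma_s(x,y):=\int_0^\infty\rme^{-r/s}\,\P_x(Y_r=y)\dif r\,.
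\]
Thus $\Gamma_s$ is the Green function of $Y$ killed at an independent exponential time of mean $s$, which we denote by $\zeta_s$. Since $h-h_x\psi_x$ is independent of $h_x$,
\begin{equation}\label{e:pin}
\text{the law of $h$ given $h_x=v$ is the law of }\ h+(v-h_x)\psi_x\,.
\end{equation}
Positive constants $c,C$ may depend on $\beta$ and may change between occurrences. All estimates are for large $N$.

\section{Aging}\label{s:aging}

\subsection{High-level proof}
Call a sequence of radii $R_N$ \emph{admissible} if $R_N\to\infty$ and $R_N=N^{o(1)}$. For such a sequence, let
\[
I:=\{t\in[0,T]:\ d(X_t,Z)\le R_N\}\,,\qquad S:=|I|\,.
\]
The proof rests on three propositions. The first identifies the law of $S$.

\begin{prop}\label{p:gamma}
For admissible $R_N$, the pair $(T-S,S)$ converges in law to a pair of independent Gamma variables with unit scale and shape parameters $\lambda$ and $1-\lambda$.
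\end{prop}

The second says that $I$ is nearly an interval.

\begin{prop}\label{p:interval}
For admissible $R_N$, we have $\big|I\,\triangle\,[T-S,T]\big|\to0$ in probability.
\end{prop}

The third transfers estimates from time $T$ to a fixed time.

\begin{prop}\label{p:fixed}
For every $t>0$ and $\epsilon>0$ there is $C<\infty$ such that, for all large $N$ and every function $f:\sT_N\to[0,1]$, which may depend measurably on $h$,
\[
\E f(X_t)\le\epsilon+C\,\E f(Z)\,.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The case $\theta=0$ is trivial, so let $\theta>0$. Let $R_N$ be admissible.

\step1 We first prove aging on average over the two times: for every integrable function $\phi$ on $\{0<t<t'\}$,
\begin{equation}\label{e:avg}
\iint\phi(t,t')\,\P\big(d(X_t,X_{t'})\le R_N\big)\dif t\dif t'\longrightarrow\iint\phi(t,t')\,\Asl_\lambda(t/t')\dif t\dif t'\,.
\end{equation}
By density we may take $\phi$ continuous with compact support. The left-hand side equals $\E\int_I\rme^T\phi(t,T)\dif t$. By Proposition~\ref{p:interval}, this is
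\[
\E\int_{T-S}^T\rme^T\phi(t,T)\dif t+o(1)\,.
\]
Under the limit law in Proposition~\ref{p:gamma}, the ratio $(T-S)/T$ is $\mathrm{Beta}(\lambda,1-\lambda)$ and independent of $T$. This gives~\eqref{e:avg}.

\step2 Next we show that the walk is unlikely to move far just after a fixed time. For $\delta>0$ let
\[
f_\delta(x):=\frac1\delta\int_0^\delta\P^h_x\big(d(X_u,x)>R_N\big)\dif u\,.
\]
By the Markov property and~\eqref{e:avg},
\[
\lim_{N\to\infty}\E f_\delta(Z)=\int_0^\infty\frac{\rme^{-t}}\delta\int_0^\delta\Big(1-\Asl_\lambda\big(\tfrac t{t+u}\big)\Big)\dif u\dif t\,,
\]
which tends to zero with $\delta$. Proposition~\ref{p:fixed} then yields, for every $t>0$,
\begin{equation}\label{e:still}
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\E f_\delta(X_t)=0\,.
\end{equation}

\step3 Take $\delta<\theta$ and let $u,u'$ be uniform on $[0,\delta]$, independent of each other and of everything else. Outside an event of probability at most $\E f_\delta(X_1)+\E f_\delta(X_{1+\theta})$, we have
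\[
d(X_{1+u},X_{1+\theta+u'})\le R_N\ \Longrightarrow\ d(X_1,X_{1+\theta})\le3R_N\ \Longrightarrow\ d(X_{1+u},X_{1+\theta+u'})\le5R_N\,.
\]
By~\eqref{e:avg} for the radii $R_N$ and $5R_N$, the probabilities of the first and last events both tend to $\E\,\Asl_\lambda\big(\frac{1+u}{1+\theta+u'}\big)$. Letting $\delta\downarrow0$ and using~\eqref{e:still}, we get
\[
\P\big(d(X_1,X_{1+\theta})\le3R_N\big)\longrightarrow\Asl_\lambda\big(\tfrac1{1+\theta}\big)\,.
\]
Constant multiples of admissible sequences are admissible. Also, $X_1$ is in the bulk with probability tending to one, by Theorem~\ref{t:depth} and Proposition~\ref{p:fixed}. Hence, for any norm, in the plane or on the torus, and for every admissible $R_N$,
\begin{equation}\label{e:seq}
\P\big(\|X_{1+\theta}-X_1\|<R_N\big)\longrightarrow\Asl_\lambda\big(\tfrac1{1+\theta}\big)\,.
\end{equation}
If~\eqref{e:main} failed, there would be radii $R^{(i)}\to\infty$, increasing integers $N_i\ge\exp R^{(i)}$ and times $t_{N_i}$ obeying~\eqref{e:range} along which the difference in~\eqref{e:main} stays away from zero. The radii $R_{N_i}:=R^{(i)}$ are admissible, so this contradicts~\eqref{e:seq}.
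\end{proof}

\subsection{Proofs of the high-level statements}

\begin{proof}[Proof of Proposition~\ref{p:gamma}]
Fix $\mu,\nu\ge0$, and define $b\ge1$ and $a\ge0$ by
\[
b=\rme^{\beta a}=\frac{1+\mu+\nu}{1+\mu}\,.
\]
Apply~\eqref{e:density} to $\rme^{-\mu T}\ind{h_Z\ge a}$, recalling that $T=A(\sigma)$. For fixed $Y$ and $s$, put $x=Y_s$ and substitute $h+a\psi_x$ for $h$ in the Gaussian integral. This shifts $h_x$ by $a$ and fixes $h-h_x\psi_x$, so it multiplies the Gaussian density by $\exp\{-(ah_x+a^2/2)/G(x,x)\}$. It also turns $\tau_x$ into $b\tau_x$ and $A(s)$ into $\int_0^sb^{\psi_x(Y_r)}\dif A(r)$. Using~\eqref{e:density} once more, we obtain the exact identity
\begin{equation}\label{e:CM}
\E\big[\rme^{-\mu T};\,h_Z\ge a\big]=b\,\E\bigg[\exp\Big\{T-(1+\mu)\int_0^Tb^{\psi_Z(X_t)}\dif t-\frac{ah_Z+a^2/2}{G(Z,Z)}\Big\};\,h_Z\ge0\bigg]\,.
\end{equation}
The variable inside the last expectation is at most one.

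By Lemma~\ref{l:G}, uniformly over $x$ in the bulk, $G(x,x)=gn+O(\sqrt n)$ and
\[
\psi_x=1-o(1)\ \text{ on }\sB_{R_N}(x)\,,\qquad \psi_x\le\epsilon+o(1)\ \text{ off }\sB_{N^{1-\epsilon}}(x)\,.
\]
So, when $Z$ is in the bulk, $\int_0^T|\psi_Z(X_t)-\mathbf 1_I(t)|\dif t\le J_\epsilon+(\epsilon+o(1))T$. As $\epsilon$ is arbitrary, Theorems~\ref{t:depth} and~\ref{t:loc} give, in probability,
\[
\frac{h_Z}{G(Z,Z)}\to\alpha\qquad\text{and}\qquad\int_0^Tb^{\psi_Z(X_t)}\dif t-\big(T+(b-1)S\big)\to0\,.
\]
The left-hand side of~\eqref{e:CM} tends to $1/(1+\mu)$. Since $(1+\mu)(b-1)=\nu$ and $\rme^{-\alpha a}=b^{-\lambda}$, bounded convergence yields
\[
\E\,\rme^{-\mu T-\nu S}\longrightarrow\frac{b^{\lambda-1}}{1+\mu}=(1+\mu)^{-\lambda}(1+\mu+\nu)^{-(1-\lambda)}\,.
\]
This is the joint Laplace transform of $(T,S)$ under the claimed limit law.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:interval}]
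Fix $\epsilon\in(0,1)$ and put $s:=\epsilon n|\sT_N|$. Let $d(x,y)\ge N^{1-\epsilon}/2$ and let $H$ be the hitting time of $\sB_{R_N}(x)$ by $Y$. The strong Markov property and~\eqref{e:Gamma} give
\begin{equation}\label{e:return}
\rme^{-1}\P_y(H\le s)\le\P_y(H<\zeta_s)\le\frac{\Gamma_s(y,x)}{\min_{z\in\sB_{R_N}(x)}\Gamma_s(z,x)}\le\frac{(1+g)\epsilon n+C}{gn-o(n)}\le3\epsilon\,.
\end{equation}
Call $t\ge0$ \emph{bad} if, during $[A^{-1}(t),A^{-1}(t)+s]$, the walk $Y$ reaches distance at least $N^{1-\epsilon}/2$ from $X_t$ and afterwards enters $\sB_{R_N}(X_t)$. Given $h$, the time $A^{-1}(t)$ is a stopping time for $Y$. By~\eqref{e:return}, each $t$ is therefore bad with probability at most $9\epsilon$, independently of $T$. So the bad times in $[0,T]$ have expected measure at most $9\epsilon$.

Since $|I|=S$, the sets $I\cap[0,T-S]$ and $[T-S,T]\setminus I$ have the same measure, say $\Delta$. Suppose that $\sigma\le s$ and $\Delta>J_\epsilon$. Then $d(X_{t'},Z)>N^{1-\epsilon}$ for some $t'\in[T-S,T]$, and hence every $t\in I\cap[0,T-S]$ is bad. Thus
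\[
\E[\Delta\wedge1]\le\P(\sigma>s)+\E[J_\epsilon\wedge1]+9\epsilon\,.
\]
The first two terms tend to zero by Theorems~\ref{t:steps} and~\ref{t:loc}, and $\epsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fixed}]
Let $q(x):=\P^h_x(Z=x)$. We claim that
\begin{equation}\label{e:q}
\lim_{\eta\downarrow0}\limsup_{N\to\infty}\P\big(q(Z)\le\eta\big)=0\,.
\end{equation}
By the strong Markov property at $H_x$, we have $\P^h_y(Z=x)\le q(x)$ for every $y$. As $T$ is memoryless,
\[
\E\big[S;\,q(Z)\le\eta\big]=\int_0^\infty\rme^{-u}\,\E\sum_{x\in\sB_{R_N}(X_u)}\P^h_{X_u}(Z=x)\ind{q(x)\le\eta}\dif u\le(2R_N+1)^2\eta\,.
\]
Given any sequence $\eta_N\to0$, choose admissible radii with $R_N^2\eta_N\to0$. By Proposition~\ref{p:gamma}, $S$ converges in law to a strictly positive variable. Hence $\P(q(Z)\le\eta_N)\to0$, which proves~\eqref{e:q}.

For $u\le t$, the Markov property at time $T$ gives $\E^h_xf(X_{T+t-u})\ge q(x)\,\E^h_xf(X_{t-u})$. Taking $x=X_u$, we find that
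\[
\E f(X_t)\le\P\big(q(X_u)\le\eta\big)+\eta^{-1}\E f(X_{T+t})\le\P\big(q(X_u)\le\eta\big)+\eta^{-1}\rme^t\,\E f(Z)\,.
\]
Integration against $\rme^{-u}\dif u$ over $[0,t]$ leads to
\[
(1-\rme^{-t})\,\E f(X_t)\le\P\big(q(Z)\le\eta\big)+\eta^{-1}\rme^t\,\E f(Z)\,.
\]
It remains to choose $\eta$ small, using~\eqref{e:q}.
\end{proof}

\section{The trap seen by the walk}\label{s:proofs}

\subsection{A local estimate for the DGFF}
For $k\ge1$ consider the annulus
\[
\sD_k(x):=\{y:\ \rme^k<d(x,y)\le\rme^{2k}\}\,,\qquad\text{for which}\qquad\sum_{y\in\sD_k(x)}d(x,y)^{-2}\le Ck\,.
\]
Theorem~\ref{t:loc} will follow from the next estimate, which does not involve the walk.

\begin{prop}\label{p:annulus}
Fix $\epsilon\in(0,1)$. There is $C<\infty$ such that the following holds for all large $N$. Let $x$ be in the bulk, $v\ge v_N-C_0\sqrt n$ and $1\le k\le(1-\epsilon)n/2$. Let $(c_y:y\in\sV_N)$ be non-negative numbers with
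\begin{equation}\label{e:weights}
\sum_{y\in\sD_k(x)}c_y\,d(x,y)^{-2}\le k^3\,,
\end{equation}
and put $W(\sD):=\sum_{y\in\sD}c_y\rme^{\beta(h_y-v)}$ for $\sD\subset\sV_N$. Then
\begin{equation}\label{e:annulus}
\frac{\E\big[W(\sD_k(x))\,\rme^{-W(\sV_N)}\,\big|\,h_x=v\big]}{\E\big[\rme^{-W(\sV_N)}\,\big|\,h_x=v\big]}\le\frac C{\sqrt k}\,.
\end{equation}
\end{prop}

\subsection{Proofs of the trap results}
We use the theorem of Bramson and Zeitouni~\cite[Theorems~1.1 and~1.2]{BZ}:
\begin{equation}\label{e:BZ}
\E\max_{\sV_N}h=m_N+O(1)\,,\qquad\text{and the sequence }\ \max_{\sV_N}h-m_N\ \text{ is tight.}
\end{equation}
Recall also the Gibbs--Markov property: on a square $\mathsf Q\subset\sV_N$, the field $h$ is the sum of a DGFF on $\mathsf Q$ and an independent centered field. By Jensen's inequality, $\E\max_{\mathsf Q}h$ is therefore at least the expected maximum of the DGFF on $\mathsf Q$. (The same monotonicity extends the estimate on the mean from the dyadic side lengths of~\cite{BZ} to all side lengths.)

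\begin{proof}[Proof of Theorem~\ref{t:steps}]
Fix $\delta>0$ and put $s:=\delta n|\sT_N|$. Since $\P(\sigma>\zeta_s)\ge(1-\rme^{-1})\P(\sigma>s)$, it suffices to show that $\P(\sigma>\zeta_s)\to0$.

Fix an integer $K$ and choose $K$ translates of $\sV_{\lfloor N/(4K)\rfloor}$ inside $\sV_N$, at mutual distances at least $N/K$ on the torus. For each such square $\mathsf Q$, the non-negative variable $\max_{\sV_N}h-\max_{\mathsf Q}h$ has bounded mean, by~\eqref{e:BZ} and the remark after it. Hence $\max_{\mathsf Q}h-m_N$ is tight. Let $\mathsf F$ consist of the maximizers of $h$ in the $K$ squares, and let $\kappa:=\min_{x\in\mathsf F}\tau_x$. By~\eqref{e:vN}, $\kappa n\to\infty$ in probability.

Define
\[
u(x):=\E^h_x\exp\Big\{-\kappa\int_0^{\zeta_s}\ind{Y_r\in\mathsf F}\dif r\Big\}\,,\qquad w:=\kappa\sum_{y\in\mathsf F}u(y)\,.
\]
Then $\P^h(\sigma>\zeta_s)=\E^h\rme^{-A(\zeta_s)}\le u(o)$, and the Feynman--Kac formula reads
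\[
1-u(x)=\kappa\sum_{y\in\mathsf F}\Gamma_s(x,y)\,u(y)\,.
\]
We sum this identity over $x\in\mathsf F$, and we also evaluate it at $x=o$. With~\eqref{e:Gamma}, this gives
\[
K-w/\kappa\le w\,(K\delta n+gn+C_K)\qquad\text{and}\qquad1-u(o)\ge w\,(\delta n-C)\,,
\]
where $C_K$ depends only on $K$. Therefore
\[
1-u(o)\ge\frac{K(\delta n-C)}{K\delta n+gn+C_K+1/\kappa}\longrightarrow\frac{K\delta}{K\delta+g}\qquad\text{in probability.}
\]
So $\limsup_N\P(\sigma>\zeta_s)\le g/(K\delta+g)$, and we let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:depth}]
\step1 Put $s:=n|\sT_N|$. By~\eqref{e:density} and~\eqref{e:Gamma},
\[
\P^h(Z=x,\,\sigma\le s)\le\min\{1,\rme\,\tau_x\Gamma_s(o,x)\}\le Cn\min\{1,\tau_x\}\,.
\]
We always have $\min\{1,\tau_x\}\le\tau_x^\lambda$. If $h_x<v_N-C_0\sqrt n$, we have the better bound $\tau_x\le\tau_x^\lambda\rme^{-(\beta-\alpha)C_0\sqrt n}$. By~\eqref{e:vN} and~\eqref{e:Gupper}, there is a constant $C_1$ such that
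\[
\E\tau_x^\lambda=\exp\big\{\tfrac12\alpha^2G(x,x)-\alpha v_N\big\}\le N^{-2}\rme^{C_1\sqrt n}\qquad\text{for all }x\in\sV_N\,.
\]
At most $CN^2\rme^{-C_0\sqrt n}$ vertices lie outside the bulk. Hence the probability that $\sigma\le s$ and~\eqref{e:good} fails is at most
\[
Cn\,\rme^{C_1\sqrt n}\big(\rme^{-C_0\sqrt n}+\rme^{-(\beta-\alpha)C_0\sqrt n}\big)\,.
\]
This tends to zero if $C_0$ is large, and $\P(\sigma>s)\to0$ by Theorem~\ref{t:steps}.

\step2 Let $p_x$ be the density of $h_x$, and let
\[
\pi_x(v):=\P(H_x<\sigma\mid h_x=v)=\E\big[\rme^{-A(H_x)}\mid h_x=v\big]\,.
\]
By~\eqref{e:pin} and $\psi_x\ge0$, the function $\pi_x$ is non-increasing. Since $\alpha>1$, we have $v_N\ge G(x,x)$, and so $p_x(v+a)\le\rme^{-a}p_x(v)$ for $v\ge v_N$. Finally, if $h_x\ge v_N$, a walk which reaches $x$ is killed before its next jump with probability $\tau_x/(1+\tau_x)\ge1/2$. These three facts give
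\[
\P(Z=x,\,h_x\ge v_N+a)\le\int_{v_N}^\infty\pi_x(v+a)p_x(v+a)\dif v\le\rme^{-a}\int_{v_N}^\infty\pi_x(v)p_x(v)\dif v\le2\rme^{-a}\,\P(Z=x)\,.
\]
Summing over $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:loc}]
Let $\ell(y):=\int_0^\sigma\ind{Y_r=y}\dif r$. We shall apply Proposition~\ref{p:annulus} with
\[
x=Z\,,\qquad v=h_Z\,,\qquad c_y=\tau_Z\,\ell(y)\,.
\]
With this choice $W(\sD)=\sum_{y\in\sD}\tau_y\ell(y)$ is the time that $X$ spends in $\sD$ before $T$, and $W(\sV_N)=A(\sigma)$.

\step1 We bound the weights $c_y$ on average. The Green function of the killed walk,
\[
U(y,z):=\E^h_y\ell(z)=\int_0^\infty\E^h_y\big[\rme^{-A(r)};\,Y_r=z\big]\dif r\,,
\]
is symmetric by reversibility of $Y$. By~\eqref{e:density}, applied conditionally on $h$, we have $U(y,x)\tau_x=\P^h_y(Z=x)\le1$. For $y\ne x$, splitting the path at $H_x$ and using~\eqref{e:resist} gives
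\[
U(y,y)\le\E_y\int_0^{H_x}\ind{Y_r=y}\dif r+U(x,y)\le C\log\big(1+d(x,y)\big)+\tau_x^{-1}\,.
\]
By the Markov property of the killed walk,
\[
\E^h\big[\ell(y);\,Z=x\big]=U(o,y)\,\P^h_y(Z=x)=U(y,y)\,\P^h(H_y<\sigma)\,\P^h_y(Z=x)\le U(y,y)\,\P^h(Z=x)\,.
\]
Together, the last two displays show that
\begin{equation}\label{e:cy}
\E[c_y\mid h,Z]\le1+Ck\,\tau_Z\qquad\text{for }y\in\sD_k(Z)\,.
\end{equation}

\step2 Let $\mathcal K$ be the set of numbers $k=2^{-i}(1-\epsilon)n$, $i\ge1$, with $k\ge\frac12\log R_N$. The annuli $\sD_k(Z)$, $k\in\mathcal K$, cover $\{y:R_N<d(y,Z)\le N^{1-\epsilon}\}$. Hence $J_\epsilon\le\sum_{k\in\mathcal K}W(\sD_k(Z))$.

Let $\mathcal G$ be the event that~\eqref{e:good} holds and $\tau_Z\le\sqrt{\log R_N}$. By Theorem~\ref{t:depth}, $\P(\mathcal G)\to1$. For $k\in\mathcal K$, let $\mathcal G_k$ be the event that both $\mathcal G$ and~\eqref{e:weights} hold. On $\mathcal G$ the right-hand side of~\eqref{e:cy} is at most $Ck^{3/2}$, so Markov's inequality gives
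\[
\P(\mathcal G\setminus\mathcal G_k)\le k^{-3}\cdot Ck\cdot k^{3/2}=C/\sqrt k\,.
\]

Now condition on $(Y,\sigma,h_Z)$. This determines $x$, $v$, the weights $c_y$ and the event $\mathcal G_k$. By~\eqref{e:density}, the conditional law of $h$ is $\P(\,\cdot\mid h_x=v)$ reweighted by $\rme^{-W(\sV_N)}$, since the factor $\tau_x$ is now a constant. The conditional mean of $W(\sD_k(Z))$ is therefore the ratio in~\eqref{e:annulus}, which is at most $C/\sqrt k$ on $\mathcal G_k$. We conclude that
\[
\E[J_\epsilon\wedge1;\,\mathcal G]\le\sum_{k\in\mathcal K}\Big(\P(\mathcal G\setminus\mathcal G_k)+\E\big[W(\sD_k(Z));\,\mathcal G_k\big]\Big)\le\sum_{k\in\mathcal K}\frac C{\sqrt k}\le\frac C{\sqrt{\log R_N}}\longrightarrow0\,.\qedhere
\]
\end{proof}

\section{A local estimate for the DGFF}\label{s:local}
It remains to prove Proposition~\ref{p:annulus}. We use the FKG inequality in the following form~\cite{KR}. Suppose that a probability measure on $\bbR^m$ has density $\rme^{-\Phi}$, where $\Phi$ is smooth and $\partial_i\partial_j\Phi\le0$ for $i\ne j$. Then any two increasing square-integrable functions have non-negative covariance. The density of $h$ is proportional to $\rme^{-\mathcal E(h,h)/2}$, where
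\[
\mathcal E(f,f):=\frac14\sum_{\{y,z\}}(f_y-f_z)^2\,.
\]
The sum is over the edges of $\bbZ^2$, and $f$ is extended by zero outside $\sV_N$. So $h$ satisfies the condition above. The condition is preserved if we fix $h_x$, or add to $\Phi$ a sum of functions of single coordinates.

\begin{proof}[Proof of Proposition~\ref{p:annulus}]
Write $\P^v:=\P(\,\cdot\mid h_x=v)$, $\sD:=\sD_k(x)$, $W:=W(\sD)$ and $d_y:=d(x,y)$. We may assume that $c_y>0$ for some $y\in\sD$. Constants in this proof may depend on $\epsilon$.

\step1 We remove the weight outside the annulus. The measure $\P^v$ reweighted by $\rme^{-W}$ satisfies the FKG inequality. The function $W$ is increasing in $h$, while $\rme^{-W(\sV_N\setminus\sD)}$ is decreasing. Hence the ratio in~\eqref{e:annulus} is at most
\begin{equation}\label{e:ratio}
\E^v\big[W\rme^{-W}\big]\big/\,\E^v\big[\rme^{-W}\big]\,.
\end{equation}

\step2 We bound the numerator of~\eqref{e:ratio}. Let $\varphi$ be the continuous function on $\bbR$ which equals $1$ on $[1,2]$, vanishes outside $(0,2+\epsilon)$, and is linear on the two remaining intervals. Set $\chi_x:=0$ and $\chi_y:=\varphi(k^{-1}\log d_y)$ for $y\ne x$. Then $\chi=1$ on $\sD$. The support of $\chi$ lies in $\sB_{N^{1-\epsilon/2}}(x)$, which is far from the boundary because $x$ is in the bulk. There are $O(r)$ edges at distance $r\ge1$ from $x$, and $\chi$ varies by $O(1/(kr))$ across each of them. Therefore
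\[
\mathcal E(\chi,\chi)\le C\sum_{1\le r\le\rme^{3k}}\frac r{(kr)^2}\le\frac Ck\,.
\]
Let $\xi:=\mathcal E(h-\E^vh,\chi)/\mathcal E(\chi,\chi)$ be the coordinate of the field along $\chi$. Since $\chi_x=0$, under $\P^v$ the variable $\xi$ is a centered Gaussian which is independent of $h-\xi\chi$, and its variance is $1/\mathcal E(\chi,\chi)\ge ck$. Since $\chi=1$ on $\sD$, we can write
\[
W=\rme^{\beta\xi}\,W'\,,\qquad\text{with $W'>0$ independent of $\xi$.}
\]
The density of $\xi$ is at most $C/\sqrt k$, so
\begin{equation}\label{e:num}
\E^v\big[W\rme^{-W}\big]\le\frac C{\sqrt k}\,\E^v\int_\bbR\rme^{\beta z}W'\exp\{-\rme^{\beta z}W'\}\dif z=\frac C{\beta\sqrt k}\,.
\end{equation}

\step3 We bound the denominator of~\eqref{e:ratio}. In Step 4 we find a constant $C_2$ such that
\begin{equation}\label{e:crude}
\P^v\big(W>\rme^{C_2\sqrt k}\big)\le1/4\,.
\end{equation}
As $\xi\ge0$ with probability $1/2$, independently of $W'$, it follows that $\P^v(W'>\rme^{C_2\sqrt k})\le1/2$. Using $\Var\xi\ge ck$, we get
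\[
\E^v\big[\rme^{-W}\big]\ge\rme^{-1}\,\P^v(W\le1)\ge\frac1{2\rme}\,\P^v\big(\beta\xi\le-C_2\sqrt k\big)\ge c\,.
\]
With~\eqref{e:ratio} and~\eqref{e:num}, this proves the proposition.

\step4 We prove~\eqref{e:crude}, working under the unconditioned law $\P$. By~\eqref{e:pin}, the law of $W$ under $\P^v$ is the law under $\P$ of
\[
\widetilde W:=\sum_{y\in\sD}c_y\exp\Big\{\beta\Big(h_y-h_x-(v-h_x)\big(1-\psi_x(y)\big)\Big)\Big\}\,.
\]
For integers $0\le j\le2k$, let $\mathcal F_j$ be generated by the field outside $\sB_{\rme^j}(x)$, and put
\[
M_j:=\E[h_x\mid\mathcal F_j]-h_x\,.
\]
The $\sigma$-fields $\mathcal F_j$ decrease, so $(M_j)$ is a centered Gaussian sequence with independent increments. Also, $M_j$ is independent of $\mathcal F_j$. By the Gibbs--Markov property and Lemma~\ref{l:G}, $\Var M_j=gj+O(1)$.

For $y\in\sD$, let $j$ be the integer with $\rme^j<d_y\le\rme^{j+1}$, and write $h_y-h_x=M_j+\eta_y$. Then $\eta_y=h_y-\E[h_x\mid\mathcal F_j]$ is $\mathcal F_j$-measurable, hence independent of $M_j$. By~\eqref{e:Gdiff},
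\[
\Var\eta_y=\Var(h_y-h_x)-\Var M_j=g\log d_y+O(1)\,.
\]
As $\alpha^2g=4$, this gives $\E\rme^{\alpha\eta_y}\le Cd_y^2$. Using $c_y^\lambda\le1+c_y$ and~\eqref{e:weights}, we see that
\[
\Xi:=\sum_{y\in\sD}c_y^\lambda\,d_y^{-4}\,\rme^{\alpha\eta_y}\qquad\text{satisfies}\qquad\E\,\Xi\le Ck^3\,.
\]
By the inequalities of Chebyshev, Kolmogorov and Markov, there is a constant $C$ such that, with probability at least $3/4$,
\[
h_x\le C\sqrt n\,,\qquad\max_{j\le2k}M_j\le C\sqrt k\qquad\text{and}\qquad\Xi\le Ck^3\,.
\]
On this event $(v-h_x)/G(x,x)\ge\alpha-C/\sqrt n$, by~\eqref{e:vN} and~\eqref{e:Gupper}. Since $\log d_y\le2k\le n$, the estimate~\eqref{e:Gdiff} then gives, for $y\in\sD$,
\[
(v-h_x)\big(1-\psi_x(y)\big)=\frac{v-h_x}{G(x,x)}\big(G(x,x)-G(x,y)\big)\ge\alpha g\log d_y-C\sqrt k\,.
\]
The map $u\mapsto u^\lambda$ is subadditive and $\lambda\beta=\alpha$. So on the same event
\[
\widetilde W^\lambda\le\exp\Big\{C\sqrt k+\alpha\max_{j\le2k}M_j\Big\}\;\Xi\le\rme^{C'\sqrt k}\,,
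\]
which is~\eqref{e:crude}.
\end{proof}

\appendix
\section{Random walk estimates}
Both lemmas below are standard. All error terms are uniform in all parameters.

\begin{lem}\label{l:G}
For $x,y\in\sV_N$,
\begin{equation}\label{e:Gupper}
G(x,y)\le g\log\frac N{1+d(x,y)}+C\,.
\end{equation}
Let $\rho$ be the $\ell^\infty$ distance from $x$ to $\bbZ^2\setminus\sV_N$. Then $G(x,x)\ge g\log\rho-C$, and for $1\le d(x,y)\le\rho/3$,
\begin{equation}\label{e:Gdiff}
G(x,x)-G(x,y)=g\log d(x,y)+O(1)\,,\qquad G(y,y)-G(x,y)=g\log d(x,y)+O(1)\,.
\end{equation}
Finally, the Green function of a ball of radius $r\ge1$ in $\bbZ^2$, with both arguments at the center, is $g\log r+O(1)$.
\end{lem}

\begin{proof}
The potential kernel of $\bbZ^2$ satisfies $\mathfrak a(z)=g\log(1+\|z\|_\infty)+O(1)$. The Green function of a finite set $\sD$ equals $\E_x\mathfrak a(\Theta-y)-\mathfrak a(x-y)$, where $\Theta$ is the point at which the walk exits $\sD$. See \cite[Theorem~4.4.4 and Proposition~4.6.2]{LL}. All claims follow by substitution. For~\eqref{e:Gdiff}, use the symmetry of $G$ and the fact that $\|\Theta-x\|_\infty$ and $\|\Theta-y\|_\infty$ are within a factor of two of each other.
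\end{proof}

\begin{lem}
For $x,y\in\sT_N$ and $s\ge N^2$,
\begin{equation}\label{e:Gamma}
\Gamma_s(x,y)=\frac s{|\sT_N|}+g\log\frac N{1+d(x,y)}+O(1)\,.
\end{equation}
Moreover, for $x\ne y$,
\begin{equation}\label{e:resist}
\E_y\int_0^{H_x}\ind{Y_r=y}\dif r\le C\log\big(1+d(x,y)\big)\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\varrho$ be the Euclidean distance between $x$ and $y$ on the torus. The local central limit theorem on the torus, which follows from the Fourier series of the heat kernel, states that
\[
\P_x(Y_r=y)=\begin{cases}(\pi r)^{-1}\rme^{-\varrho^2/r}+O(r^{-2}+N^{-2})\,,&1\le r\le N^2\,,\\[2pt]
|\sT_N|^{-1}\big(1+O(\rme^{-cr/N^2})\big)\,,&r\ge N^2\,.\end{cases}
\]
Integrate against $\rme^{-r/s}\dif r$. In the first range $\rme^{-r/s}=1+O(r/N^2)$, so this range contributes $g\log(N/(1+\varrho))+O(1)$. The second range contributes $s/|\sT_N|+O(1)$. This proves~\eqref{e:Gamma}.

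By the strong Markov property at $H_x$ and translation invariance,
\[
\E_y\int_0^{H_x\wedge\zeta_s}\ind{Y_r=y}\dif r=\Gamma_s(x,x)-\frac{\Gamma_s(x,y)^2}{\Gamma_s(x,x)}\le2\big(\Gamma_s(x,x)-\Gamma_s(x,y)\big)\,.
\]
Applying~\eqref{e:Gamma} and letting $s\to\infty$ gives~\eqref{e:resist}.
\end{proof}

\end{document}
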